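\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\half}{\tfrac12}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}

\title{\textbf{Higher Point Spin Field Correlators in Even Dimensions:\\ a Pfaffian Formula and its Limits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which tree--level correlators of Neveu--Schwarz fermions and Ramond spin fields can be evaluated efficiently. In $D=4$ and $D=6$ every such correlator, contracted with arbitrary polarizations, is a single Pfaffian whose size is linear in the number of fields. The same formula holds in any even dimension if the spinors are pure. We then prove that, up to $SO(8)$ triality, there are no further easy cases: for every other Lorentz invariant class of polarizations, evaluation is \#P--hard. This applies to ten--dimensional correlators of left--handed spin fields alone, where even the sign is \#P--hard to find. In $D=8$ and $D=10$ a correlator with $k$ non--pure spinors is a sum of $2^k$ Pfaffians. Exponential growth in $k$ is unavoidable under the counting exponential time hypothesis.
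\end{abstract}

\tableofcontents

\section{Introduction}

Space--time fermions enter amplitudes of the Ramond--Neveu--Schwarz (RNS) superstring through spin fields $S_\alpha$, around which the world--sheet fermions $\psi^\mu$ have square root branch points \cite{FMS,KLLSW}. In an amplitude every vector index is contracted with a momentum or a polarization vector, and every spinor index with a wave function. The quantity needed at tree level is therefore
\begin{equation}\label{basic}
\Big\langle \prod_{i=1}^{n}\xi_{i\mu}\psi^\mu(z_i)\ \prod_{j=1}^{2M}S_{u_j}(x_j)\Big\rangle\ ,\qquad S_u=u^\alpha S_\alpha\ ,
\end{equation}
with vectors $\xi_i$ and Weyl spinors $u_j$ of either chirality. Bosonization gives each component of this tensor at once. The difficulty is that exponentially many components have to be added.

H\"artl, Schlotterer and Stieberger \cite{HSS} solved the four--dimensional case. They wrote each fermion as a product of two spin fields, separated the two chiralities, and expressed each chiral factor as a sum over permutations. They also noted that the cost of this method grows quickly with $n$. Indeed, the permutation sums become determinants after contraction with spinors, but generic vectors $\xi_i$ still leave $2^n$ products of determinants.

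Higher genus and higher dimensions were treated in \cite{S,HS}, and excited spin fields in \cite{LS}. Ref.~\cite{HS} gives closed formulae for two spin fields in any even $D$, and for equal numbers of left-- and right--handed spin fields in $D=6$. Its results with more spin fields in $D=10$ stop at six points. Very recently Donagi \cite{Don} characterized the tensor of any number of ten--dimensional spin fields by residue Ward identities and included fermions by a recursion. The components of this tensor are evaluation determinants, for whose explicit form on the sphere \cite{Don} credits Cacciatori, Grushevsky and Voronov. These works describe the tensor. They leave open whether its contraction \eqref{basic} has a compact form in $D=10$.

In this work we settle that question in every even dimension. First, we show that \eqref{basic} is a single explicit Pfaffian whenever the $u_j$ are pure spinors (Theorem~\ref{thPf}). This covers all correlators in $D=4$ and $D=6$, and makes the solution of \cite{HSS} polynomial in cost. Our main result is that this is as far as one can go (Theorems~\ref{thDich} and \ref{thStrong}). For arbitrary polarizations the outcome is as follows, where the three \emph{species} are the fermion and the two chiralities of spin field:
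\begin{center}
\begin{tabular}{c|l|l}
$D$ & polynomial time & \#P--hard\\\hline
$4,\ 6$ & all correlators & none\\
$8$ & one species only & any two species\\
$\geq 10$ & fermions only & spin fields, even of one chirality
\end{tabular}
\end{center}
A problem is \#P--hard if a polynomial time algorithm for it would count the solutions of every NP problem in polynomial time. The standard example is the permanent of a matrix \cite{Val}, and we shall extract permanents from \eqref{basic}. To our knowledge no lower bound on the cost of these correlators was known. The complexity of gluon and graviton tree amplitudes has recently been studied in \cite{Zhang}.

Several ingredients are not new. Theorem~\ref{thPf} rests on Wick's theorem for exponentials of fermion bilinears \cite{JM}. Ramond fields polarized in the analogous way for symplectic bosons appear in \cite{Gai}. Free fermion amplitudes with non--Gaussian input states are known to be \#P--hard if the scattering matrix can be chosen freely \cite{Gur,Iva}, and we borrow from there the cancellation of signs by doubling. On the world--sheet there is no such freedom, since there are only $D$ fermions and their propagator is $1/(z-w)$. The new step is to build an arbitrary scattering matrix out of further insertions of the fields in \eqref{basic}.

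The paper is arranged as follows. Section 2 fixes conventions and Section 3 derives the Pfaffian. Section 4 states the classification and proves its positive part. In Section 5 we fuse pairs of fields into composite operators, and in Section 6 we use these to compute the permanent. Appendices A to C contain three auxiliary proofs.

\section{Review of correlators and polarizations}

\subsection{Bosonized correlators}

Let $D=2r\geq4$. We write $e_a$ for the unit vectors of $\mathbb{Z}^r$, $\one_I=\sum_{a\in I}e_a$ and $\one=(1,\dots,1)$. The fermions have weights $\pm e_a$. The spin fields have weights $\one_I-\half\one$, with $|I|$ even for left--handed and odd for right--handed fields. Let $V_\lambda$ be the operator $e^{i\lambda\cdot H}$ with its cocycle factor, and let $z_{ij}=z_i-z_j$. Then \cite{FMS,KLLSW}
\begin{equation}\label{bos}
\Big\langle\prod_{i=1}^N V_{\lambda_i}(z_i)\Big\rangle
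=\delta_{\sum\lambda_i,0}\ \prod_{i<j}\epsilon\big(\lceil\lambda_i\rceil,\lceil\lambda_j\rceil\big)\ z_{ij}^{\lambda_i\cdot\lambda_j}\ ,\qquad
\epsilon(p,p')=(-1)^{\sum_{a>b}p_ap'_b}\ .
\end{equation}
Here $\lceil\lambda\rceil$ is obtained by rounding each entry up. The formula also holds for composite fields with arbitrary $\lambda\in\mathbb{Z}^r$.

The fields $\psi^a=V_{e_a}$ and $\bar\psi^a=V_{-e_a}$ are free fermions with modes
\begin{equation}
\psi^a(z)=\sum_{h\in\mathbb{Z}+1/2}\psi^a_h\,z^{-h-1/2}\ ,\qquad
\{\psi^a_h,\bar\psi^b_{h'}\}=\delta^{ab}\,\delta_{h+h',0}\ ,
\end{equation}
and likewise for $\bar\psi^a$. A vector is a pair $\xi,\bar\xi$ of independent $r$--component columns, and its field is $\xi\cdot\psi+\bar\xi\cdot\bar\psi$. A spinor is a polynomial $u(\theta)=\sum_Iu_I\theta^I$ in $r$ anticommuting variables, with the factors of $\theta^I$ in increasing order. Its field is $S_u=\sum_Iu_IV_{\one_I-\one/2}$. Eq.~\eqref{bos} reproduces the operator product of a fermion with a spin field, with gamma matrices $\sqrt2\,\theta^a$ and $\sqrt2\,\partial_a$.

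The customary cocycle is the exponential of a bilinear form in the $\lambda_i$ \cite{KLLSW}. Its exponent differs from the one in \eqref{bos} by terms which are constant or linear in the $\lceil\lambda_i\rceil$. These produce an overall phase and, for each field, a diagonal Lorentz transformation by powers of $i$ which depends on its place in the correlator. We absorb them into the polarizations. Reordering the fields has an effect of the same kind.

Let $\kappa_{ij}$ be the smallest value of $\lambda_i\cdot\lambda_j$ for the species of the fields $i$ and $j$. All other values exceed it by an integer. Hence a correlator of $N$ fields has the form
\begin{equation}\label{P}
\prod_{i<j}z_{ij}^{\kappa_{ij}}\ \times\ P\ ,
\end{equation}
where $P$ is a polynomial with integer coefficients. It is linear in each polarization and has degree $O(N^2)$ in the positions. By \emph{evaluating} the correlator we mean computing $P$ for given rational polarizations and distinct rational positions. The dimension is fixed, and time is measured against the length of the input. Our algorithms work equally over $\mathbb{Q}(i)$.

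\subsection{Pure and impure polarizations}

A spinor is \emph{pure} if it is a multiple of a Lorentz transform of a weight vector. Equivalently \cite{Che}, it has the form
\begin{equation}\label{pure}
u=c\ (v_1\cdot\theta)\cdots(v_p\cdot\theta)\ \exp\big(\half U^{ab}\theta^a\theta^b\big)\ ,\qquad 0\leq p\leq r\ ,
\end{equation}
with $U$ antisymmetric. The data $c,v_q,U$ follow from $u$ by linear algebra. For $D\leq6$ every Weyl spinor is pure. We call a polarization \emph{impure} if it is a non--pure Weyl spinor or a vector with $\xi\cdot\bar\xi\neq0$.

In $D=8$ and $D=10$ every Weyl spinor is a sum of two pure ones. To see this, note that the reflections $\theta^a+\partial_a$ preserve purity and can move any non--zero component of $u$ to the constant term. Then $u=c+u_2+u_4$ with $c\neq0$ and $u_d$ of degree $d$, and
\begin{equation}\label{two}
u=c\,e^{u_2/c}+\big(u_4-u_2^2/2c\big)\ .
\end{equation}
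The bracket is pure, because a four--form in at most five variables is a product of linear forms.

\section{From pure spinors to a single Pfaffian}

\subsection{Eliminating the branch cuts}

For the correlator \eqref{basic} define
\begin{equation}
\Pi(z)=\prod_{j=1}^{2M}(z-x_j)\ ,\qquad \rho_j=\prod_{l<j}x_{lj}\prod_{l>j}x_{jl}\ ,\qquad
\ell_i=\xi_i\cdot\psi(z_i)+\Pi(z_i)\,\bar\xi_i\cdot\bar\psi(z_i)\ .
\end{equation}
Fractional powers of these products are taken factor by factor. The scalar products in \eqref{bos} are
\begin{align}
(\one_I-\half\one)\cdot(\one_J-\half\one)&=\one_I\cdot\one_J-\half|I|-\half|J|+\tfrac D8\ ,\notag\\
\pm e_a\cdot(\one_I-\half\one)&=\pm e_a\cdot\one_I\mp\half\ .
\end{align}
The first terms on the right belong to a correlator of fermions in which $S_u$ is replaced by $u(\psi)$. Each remaining term depends on the weight of at most one field. Therefore \eqref{basic} equals
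\begin{equation}\label{free}
\prod_{j<l}x_{jl}^{D/8}\ \prod_i\Pi(z_i)^{-1/2}\ \ \langle M|\,\ell_1\cdots\ell_n\prod_{j=1}^{2M}u_j\big(\rho_j^{-1/2}\psi(x_j)\big)|0\rangle\ .
\end{equation}
The state $\langle M|$ arises from the field $V_{-M\one}$ at infinity, which restores the charge condition. In terms of modes,
\begin{equation}\label{bra}
\langle M|=\langle0|\ \big(\bar\psi^r_{1/2}\cdots\bar\psi^r_{M-1/2}\big)\cdots\big(\bar\psi^1_{1/2}\cdots\bar\psi^1_{M-1/2}\big)\ .
\end{equation}
The normalization is checked on $M$ fields $\psi^1$ followed by $M$ fields $\psi^2$ and so on. There \eqref{bra} and the product in \eqref{bos} both give $r$ Vandermonde determinants.

\subsection{Left--handed spin fields in four dimensions}

As a first example take $D=4$, $n=0$ and $u_j=1+U_j\theta^1\theta^2$. Wick's theorem turns \eqref{free} into
\begin{equation}
(-1)^{M(M-1)/2}\prod_{j<l}x_{jl}^{1/2}\ \det_{0\leq s,s'<M}\Big(\sum_j\frac{U_j\,x_j^{s+s'}}{\rho_j}\Big)\ .
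\end{equation}
For $M=2$ and $U_j=(-1)^{j-1}y_j$, where the sign is the phase discussed in Section 2.1, this is
\begin{equation}
-\ \frac{y_{12}\,y_{34}\,x_{14}\,x_{23}-y_{14}\,y_{23}\,x_{12}\,x_{34}}{(x_{12}\,x_{13}\,x_{14}\,x_{23}\,x_{24}\,x_{34})^{1/2}}\ .
\end{equation}
Since $y_{jl}=y_j-y_l$ is the invariant product of two spinors, this is the four--point function quoted in \cite{HSS}, up to an overall phase.

\subsection{The generalization to $n$ fermions and $2M$ pure spinors}

Let each $u_j$ be pure, with data $c_j$, $v_{j,1},\dots,v_{j,p_j}$ and $U_j$ as in \eqref{pure}. We define an antisymmetric matrix $\cM$ with three groups of rows, in the following order:
\begin{itemize}
\item rows $(a,s)$, where $a$ decreases from $r$ to $1$ and, for each $a$, $s$ increases from $0$ to $M-1$;
\item rows $i=1,\dots,n$;
\item rows $(j,q)$ with $1\leq q\leq p_j$, ordered lexicographically.
\end{itemize}
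To the first two groups we attach the vector valued functions
\begin{equation}
f_{(a,s)}(x)=x^s\,e_a\ ,\qquad f_i(x)=\frac{\Pi(z_i)\,\bar\xi_i}{z_i-x}\ .
\end{equation}
For a row $R$ preceding a row $R'$, both in the first two groups, we set
\begin{equation}\label{entries}
\cM_{RR'}=\cM^0_{RR'}-\sum_{j=1}^{2M}\frac{f^a_R(x_j)\,U_j^{ab}\,f^b_{R'}(x_j)}{\rho_j}\ ,
\end{equation}
where
\begin{equation}
\cM^0_{(a,s),(b,s')}=0\ ,\qquad \cM^0_{(a,s),i}=z_i^s\,\xi_i^a\ ,\qquad
\cM^0_{ii'}=\frac{\Pi(z_i)\,\bar\xi_i\cdot\xi_{i'}+\Pi(z_{i'})\,\xi_i\cdot\bar\xi_{i'}}{z_{ii'}}\ .
\end{equation}
The remaining entries are $\cM_{R,(j,q)}=f_R(x_j)\cdot v_{j,q}$ and $\cM_{(j,q),(j',q')}=0$. The size of $\cM$ is at most $n+3rM$. A Pfaffian of odd size is understood to vanish.

\begin{theorem}\label{thPf}
For arbitrary vectors and pure spinors, and hence for all polarizations in $D=4$ and $D=6$, the correlator \eqref{basic} equals
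\begin{equation}\label{Pf}
\boxed{\ \prod_{j<l}x_{jl}^{D/8}\ \prod_{i=1}^n\Pi(z_i)^{-1/2}\ \prod_{j=1}^{2M}c_j\,\rho_j^{-p_j/2}\ \ \Pf\cM\ .}
\end{equation}
It can be evaluated in polynomial time.
\end{theorem}

\begin{proof}
Insert \eqref{pure} and \eqref{bra} into \eqref{free} and pull out the factors $c_j\rho_j^{-p_j/2}$. What remains is $\langle0|\prod_R\ell_R\ e^X|0\rangle$, with
\[
X=\half\sum_j\rho_j^{-1}\,U_j^{ab}\,\psi^a(x_j)\,\psi^b(x_j)\ .
\]
The $\ell_R$ are the operators $\bar\psi^a_{s+1/2}$, $\ell_i$ and $v_{j,q}\cdot\psi(x_j)$, in the order of the rows. For the first two groups $\langle\ell_R\,\psi^a(x)\rangle=f_R^a(x)$ and $\langle\ell_R\,\ell_{R'}\rangle=\cM^0_{RR'}$.

The fermions in $e^X$ do not contract with each other, nor with the third group. In Wick's expansion each factor $X$ thus joins two operators $\ell_R,\ell_{R'}$ of the first two groups, and
\[
\langle\ell_R\,\ell_{R'}\,X\rangle=-\sum_j\rho_j^{-1}f^a_R(x_j)\,U_j^{ab}f^b_{R'}(x_j)\ .
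\]
The factorials of the exponential cancel the permutations of these factors. The result is the signed sum over all pairings of the $\ell_R$ with contraction $\cM_{RR'}$, which is $\Pf\cM$.

After division by the prefactor in \eqref{P}, all powers in \eqref{Pf} are integers. The Pfaffian is computed by Gaussian elimination.
\end{proof}

As a check take $D=4$, $n=M=1$, $u_1=1+U\theta^1\theta^2$ and $u_2=v\cdot\theta$. The $4\times4$ Pfaffian is $\xi^1v^2-\xi^2v^1-U\,\bar\xi\cdot v$, and the prefactor is $\Pi(z)^{-1/2}$. This is the familiar three--point function.

\section{Correlators with impure spinors}

A \emph{class} assigns to each of the three species a possibly empty set of admissible polarizations. Each set is required to be stable under complex Lorentz transformations and non--zero rescalings. We call a species \emph{impure} if its set contains an impure element with rational components. Hardness refers to polynomial time Turing reductions.

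\begin{theorem}\label{thDich}
Fix an even $D\geq4$ and a class, and consider correlators with admissible polarizations.
\begin{enumerate}
\item[(a)] They can be evaluated in polynomial time if neither spinor species is impure, or if $D=8$ and at most one of the three species is impure.
\item[(b)] In every other case evaluation is \#P--hard. For $D=8$ it suffices to use fields of any two impure species. For $D\geq10$ it suffices to use spin fields of one impure chirality.
\end{enumerate}
\end{theorem}

Thus for $D\geq10$ a single Lorentz orbit of non--pure spinors already makes the problem hard. Without restrictions on the polarizations we can say more.

\begin{theorem}\label{thStrong}
Let $D\geq8$ be even and allow arbitrary polarizations.
\begin{enumerate}
\item[(a)] For the species listed in Theorem~\ref{thDich}(b), it is \#P--hard to find the sign of $P$, and \#P--hard to find $|P|$ within a factor of two.
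\item[(b)] For the same species, if the polynomials $P$ have arithmetic circuits of polynomial size, then so does the permanent.
\item[(c)] A correlator with $k$ non--pure spinors, and any number of fermions and pure spinors, can be evaluated in time $2^{O(k)}$ times a polynomial. For $D=8,10$ it is a sum of $2^k$ terms of the form \eqref{Pf}. Under the counting exponential time hypothesis, no algorithm runs in time $2^{o(k)}$ times a polynomial.
\end{enumerate}
\end{theorem}

The hypothesis in (c), abbreviated \#ETH, says that the solutions of a 3--SAT formula in $\nu$ variables cannot be counted in time $2^{o(\nu)}$. We use two results on the permanent. It is \#P--hard to compute \cite{Val}. Under \#ETH, the permanent of a matrix with entries in $\{-1,0,1\}$, of which $k$ are non--zero, cannot be computed in time $2^{o(k)}$ \cite{DHMTW}.

The positive statements follow from Section 3. If neither spinor species is impure, Theorem~\ref{thPf} applies directly. In $D=8$, triality permutes the three species and maps null vectors to pure spinors. It preserves the correlators up to a constant \cite{GOS,HS}, which is fixed by comparing one non--zero component \eqref{bos}. So we may take the only impure species to be the vector, and Theorem~\ref{thPf} applies again. This proves Theorem~\ref{thDich}(a).

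For the upper bound in Theorem~\ref{thStrong}(c) we expand each non--pure spinor into pure ones. We use \eqref{two} in $D=8,10$, and the $2^{r-1}$ weight vectors in general. The next two sections prove the lower bounds.

\section{From spin fields to composite operators}

In $D=8$ consider the fields
\begin{equation}
B^a=\partial\psi^a\,\psi^a=V_{2e_a}\ ,\qquad \bar B^a=\partial\bar\psi^a\,\bar\psi^a=V_{-2e_a}\ ,\qquad
Q=\bar\psi^1\bar\psi^2\bar\psi^3\bar\psi^4=V_{-\one}\ ,
\end{equation}
with no sum over $a$. Their weights all have square $4$. We show that each function
\begin{equation}\label{F}
F=\Big\langle\prod_\nu\big(1+w_\nu V_{\beta_\nu}(y_\nu)\big)\ \prod_{a=1}^4\prod_{i=1}^m\psi^a(s_{a,i})\Big\rangle\ ,\qquad \beta_\nu\in\{\pm2e_a,\,-\one\}\ ,
\end{equation}
is a limit of correlators of the species listed in Theorem~\ref{thDich}(b).

\subsection{Polarizations with two weights}

Take $N$ fields in dimension $D\geq8$ of the form
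\begin{equation}\label{twow}
V_{\lambda_i}(z_i)+\varsigma_i\,\omega_i\,V_{\lambda_i+\alpha_i}(z_i)\ ,
\end{equation}
where $\omega_i$ is a number and $\varsigma_i$ a sign. Suppose that each $\alpha_i$ is congruent modulo $2$ to $0$ or to $e_1+e_2+e_3+e_4$. Then $\alpha_i\cdot\lambda_j$ is an integer, $\alpha_i\cdot\alpha_j$ is even, and $\epsilon(\alpha_i,\alpha_j)=1$. Since $\epsilon$ is multiplicative in both arguments, all signs in \eqref{bos} which depend on the choice of terms are cancelled by
\[
\varsigma_i=\prod_{j<i}(-1)^{\alpha_i\cdot\lambda_j}\,\epsilon\big(\lceil\lambda_j\rceil,\alpha_i\big)\ \prod_{j>i}\epsilon\big(\alpha_i,\lceil\lambda_j\rceil\big)\ .
\]
Up to a known overall sign, the correlator of the fields \eqref{twow} is then $Z\prod_{i<j}z_{ij}^{\lambda_i\cdot\lambda_j}$, with
\begin{equation}\label{Z}
Z=\sum_{\sigma\in\{0,1\}^N}\delta_{\sum(\lambda_i+\sigma_i\alpha_i),0}\ \prod_i\Big(\omega_i\prod_{j\neq i}z_{ij}^{\alpha_i\cdot\lambda_j}\Big)^{\sigma_i}\ \prod_{i<j}z_{ij}^{\sigma_i\sigma_j\,\alpha_i\cdot\alpha_j}\ .
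\end{equation}
The rational function $Z$ does not depend on the order of the fields. It is unchanged if all weights are transformed by one orthogonal map. It is also unchanged if we append further entries to the $\lambda_i$, and zeros to the $\alpha_i$, provided the appended vectors add up to zero.

\subsection{Fusing pairs of fields in eight dimensions}

For each factor $\nu$ in \eqref{F} we take a pair of fields at distance $\delta$, and we keep the $4m$ fermions:
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\text{position}&\lambda&\alpha&\omega\\\hline
y_\nu+\delta&-\beta_\nu/2&\beta_\nu&w_\nu/\delta^2\\
y_\nu&\beta_\nu/2&0&0\\
s_{a,i}&e_a&0&0
\end{array}
\end{equation}
The pair consists of fermions if $\beta_\nu=\pm2e_a$, and of left--handed spin fields if $\beta_\nu=-\one$. In \eqref{Z} the partner at $y_\nu$ supplies a factor $\delta^{\beta_\nu^2/2}=\delta^2$. The bracket belonging to $\nu$ becomes
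\[
w_\nu\prod_{\nu'\neq\nu}\Big(1+\frac{\delta}{y_{\nu\nu'}}\Big)^{\beta_\nu\cdot\beta_{\nu'}/2}\ \prod_{a,i}(y_\nu+\delta-s_{a,i})^{\beta_\nu\cdot e_a}\ ,
\]
so $Z$ is regular at $\delta=0$.

Now evaluate \eqref{F} with \eqref{bos}. All signs are trivial, since $\epsilon(\beta_\nu,\beta_{\nu'})=\epsilon(\beta_\nu,m\one)=1$ and $\epsilon(e_a,e_b)=1$ for $a\leq b$. Comparing term by term gives
\begin{equation}\label{FZ}
\boxed{\ F=\prod_{a=1}^4\prod_{i<i'}(s_{a,i}-s_{a,i'})\ \ Z\big|_{\delta=0}\ .}
\end{equation}
The number of non--pure spinors in \eqref{table} is the number of factors $Q$ with $w_\nu\neq0$.

\subsection{Other species and higher dimensions}\label{other}

The same function $Z$ arises for all the species we need. In each case below the $\alpha_i$ still satisfy the congruence of Section 5.1, and the non--zero ones have $\alpha_i^2=4$.

\emph{Two species in $D=8$.} Table \eqref{table} uses fermions and left--handed spin fields. The reflection $e_4\to-e_4$ gives fermions and right--handed spin fields. The reflection
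\[
\pi(\lambda)=\lambda-\half(\lambda\cdot\one)\,\one
\]
maps $\pm e_a$ to the right--handed weights $\pm(e_a-\half\one)$, and $\half\one$ to $-\half\one$. It gives spin fields of both chiralities and no fermions.

\emph{One chirality in $D\geq10$.} Apply $\pi$ first. The numbers of left-- and right--handed fields are both even. In Section 6 the right--handed ones will be in the majority, and we make the numbers equal by adding factors $Q$ with $w_\nu=0$. Let $\zeta=(\half,\dots,\half)$ have $r-4$ entries, and let $\zeta'$ be $\zeta$ with the last sign reversed.
\begin{itemize}
\item If $r$ is odd, append $-\zeta$ to the left--handed weights and $\zeta$ to the right--handed ones.
\item If $r$ is even, append $\pm\zeta$ to the left--handed weights and $\pm\zeta'$ to the right--handed ones, using each sign for half of the fields.
\end{itemize}
The appended vectors add up to zero, and all resulting weights are left--handed in dimension $D$. Reversing the last coordinate makes them all right--handed.

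\emph{Few non--pure spinors in $D\geq10$.} Do not apply $\pi$. Append zeros to the weights of the fermions, and append $\zeta$ and $-\zeta$ to the two spin fields of each pair. As in $D=8$, there is one non--pure spinor for each factor $Q$.

\section{From composite operators to the permanent}

Let $A$ be an $m\times m$ matrix with non--zero entries $A_1,\dots,A_k$. We may assume $k\geq m$. We shall construct a function of type \eqref{F}, with $k$ factors $Q$, which determines $\per A$.

\subsection{The permanent as a fermionic matrix element}

Define $m\times k$ matrices $J^1=J^2$ and $J^3=J^4$ as follows. We set $J^1_{ij}=1$ if $A_j$ lies in row $i$, and $J^3_{ij}=1$ if $A_j$ lies in column $i$. All other entries are zero.

Put $x_j=2^j$ and $b_{a,i}=2(am+i)+1$. For each $a$ the $mk$ ratios $b_{a,i}/x_j$ are distinct. So there is a polynomial $g_a(z)=\sum_qg_{a,q}z^q$ of degree less than $mk$ with
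\begin{equation}
g_a(b_{a,i}/x_j)=x_j\,J^a_{ij}\ .
\end{equation}
Consider the states
\begin{equation}
\langle A|=\langle0|\prod_{j=1}^k\big(1+A_j\,Q(x_j)\big)\ ,\qquad |b\rangle=\prod_{a=1}^4\prod_{i=1}^m\psi^a(b_{a,i})\,|0\rangle\ .
\end{equation}
The state $|b\rangle$ is a sum of monomials in the creation operators $\psi^a_{-q-1/2}$, with $m$ factors for each $a$. Let $\cG$ act on such a monomial by multiplying each $\psi^a_{-q-1/2}$ by $g_{a,q}$. We call the eigenvalue of $L_0$ the level. The monomials surviving in $\cG|b\rangle$ have integer level at most $E=4m^2k$. Hence
\begin{equation}
W(\tau)=\langle A|\,\tau^{L_0}\,\cG\,|b\rangle
\end{equation}
is a polynomial of degree at most $E$.

At $\tau=1$, the contraction of $\bar\psi^a(x_j)$ with the rescaled field $\psi^a(b_{a,i})$ is
\[
\sum_qg_{a,q}\,b_{a,i}^q\,x_j^{-q-1}=J^a_{ij}\ .
\]
Wick's theorem then gives a sum over subsets $T\subset\{1,\dots,k\}$ with $m$ elements:
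\begin{equation}\label{W}
W(1)=\sum_T\ \prod_{j\in T}A_j\ \big(\det J^1_T\big)^2\big(\det J^3_T\big)^2=\per A\ .
\end{equation}
Here $J^a_T$ consists of the columns in $T$. The signs from reordering are trivial, because there are four blocks of $m$ fermions on each side. The product of determinants is $1$ if the entries in $T$ lie in distinct rows and distinct columns, and $0$ otherwise.

It remains to produce $\cG$ from local insertions.

\subsection{Rescaling the modes with zero modes of $B$ and $\bar B$}

Expand $B^a(z)=\sum_nB^a_n\,z^{-n-2}$. The zero modes
\begin{equation}
B^a_0=\sum_{h>0}2h\,\psi^a_{-h}\psi^a_h\ ,\qquad \bar B^a_0=\sum_{h>0}2h\,\bar\psi^a_{-h}\bar\psi^a_h
\end{equation}
annihilate the vacuum and preserve the level. Conjugation by $e^{cB^a_0/2}$ and by $e^{c\bar B^a_0/2}$ acts on the basis $(\psi^a_{-h},\bar\psi^a_{-h})$, $h>0$, by the matrices
\begin{equation}\label{mat}
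\begin{pmatrix}1&ch\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\ch&1\end{pmatrix}\ ,
\end{equation}
respectively. It fixes the modes with other values of $a$.

The dependence on $h$ is the essential point. In Appendix A we construct, for each $a$, an alternating product of $2E$ matrices \eqref{mat} with the following property. At $h=q+\half$ and for all $0\leq q<E$, its upper left entry is $C_a\,g_{a,q}$, with a constant $C_a\neq0$.

Combining the four products gives $L=8E$ operators
\[
O_l=\exp\big(\half c_l\,B_{l,0}\big)\ ,\qquad l=1,\dots,L\ ,
\]
where each $B_l$ is one of the fields $B^a,\bar B^a$. The state $\langle A|$ vanishes on any monomial containing a creation operator $\bar\psi^a_{-h}$, so only the upper left entries matter. For every monomial $|\phi\rangle$ in $|b\rangle$ of level at most $E$ we obtain
\begin{equation}\label{filter}
\langle A|\,O_1\cdots O_L\,|\phi\rangle=C\,\langle A|\,\cG\,|\phi\rangle\ ,\qquad C=(C_1C_2C_3C_4)^m\neq0\ .
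\end{equation}

\subsection{Zero modes from finitely many insertions}

Let $K=(L+1)E$. For each $l$ solve the Vandermonde system
\begin{equation}\label{quad}
\sum_{y=1}^{2K+1}w_{l,y}\ y^{-n-2}=\half c_l\,\delta_{n,0}\ ,\qquad |n|\leq K\ .
\end{equation}
The field $B_l$ is built from a single fermion which anticommutes with itself. Thus its modes commute with each other, $B_l(y)B_l(y')$ is regular, and $B_l(y)^2=0$. It follows that
\begin{equation}
X_l:=\prod_{y=1}^{2K+1}\big(1+w_{l,y}B_l(y)\big)=\exp\Big(\sum_yw_{l,y}B_l(y)\Big)\ .
\end{equation}
By \eqref{quad}, the exponent is $\half c_lB_{l,0}$ plus modes $B_{l,n}$ with $|n|>K$. A mode with $n>K$ can be moved to the right, where it annihilates every state of level at most $K$. A mode with $n<-K$ can be moved to the left with the same effect. So $X_l$ and $O_l$ have the same matrix elements between states of level at most $K$.

We now place the $X_l$ at widely separated scales and define
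\begin{equation}\label{Ft}
F(t)=\Big\langle\prod_{j=1}^k\big(1+A_jQ(x_j)\big)\ \prod_{l=1}^L\prod_{y=1}^{2K+1}\big(1+t^{2l}w_{l,y}B_l(t^ly)\big)\ \prod_{a,i}\psi^a(t^{L+1}b_{a,i})\Big\rangle\ .
\end{equation}
This is of type \eqref{F}, and it is a rational function of $t$. The fields $B_l$ and $\psi^a$ have conformal weights $2$ and $\half$. For small $t>0$ radial ordering therefore gives
\begin{equation}
t^{2m(L+1)}F(t)=\langle A|\,t^{L_0}X_1\,t^{L_0}X_2\cdots X_L\,t^{L_0}\,|b\rangle\ .
\end{equation}

Insert a complete set of states at each of the $L+1$ factors $t^{L_0}$. All levels are non--negative integers, and a term is proportional to $t$ raised to the sum of its levels. Terms in which some level exceeds $K$ are $O(t^{K+1})$. In all other terms we may replace $X_l$ by $O_l$, and then the $L+1$ levels coincide. If their common value exceeds $E$, the term is again $O(t^{K+1})$. Otherwise \eqref{filter} applies. We arrive at
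\begin{equation}\label{key}
\boxed{\ t^{2m(L+1)}\,F(t)=C\ W\big(t^{L+1}\big)+O\big(t^{K+1}\big)\ .}
\end{equation}
The polynomial $W(t^{L+1})$ has degree at most $K$. By \eqref{W}, the Taylor coefficients of the left side up to order $t^K$ add up to $C\,\per A$.

\subsection{Proof of Theorems \ref{thDich}(b) and \ref{thStrong}}

Apply Section 5 to \eqref{Ft}, for the desired dimension and species. Any additional factors $Q$ with $w_\nu=0$ are placed at $2^j$ with $j>k$. The resulting correlator has $O(m^6k^3)$ fields. The numbers $g_{a,q}$, $c_l$, $C$ and $w_{l,y}$ are rational and computable in polynomial time. They depend only on the positions of the non--zero entries of $A$.

Assume first that we can evaluate $P$ for arbitrary polarizations of these species. For our configuration $P$ is a polynomial in $t$ and a Laurent polynomial in $\delta$, of polynomially bounded degree. We recover it by interpolation on a grid of small positive rational $t$ and still smaller positive $\delta$. On such a grid all positions are distinct.

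Up to a known sign, $Z$ is $P$ times the known factor $\prod_{i<j}z_{ij}^{\kappa_{ij}-\lambda_i\cdot\lambda_j}$. Setting $\delta=0$ and using \eqref{FZ} gives the rational function $F(t)$. Expanding it in $t$ and using \eqref{key} gives $\per A$. All these steps take polynomial time, so evaluation is \#P--hard.

Now consider a class as in Theorem~\ref{thDich}(b). Appendix B shows that each polarization \eqref{twow} used above is the value at $\eta=0$ of an explicit polynomial curve in a parameter $\eta$. The curve has bounded degree and is admissible for all but at most two values of $\eta$. One more interpolation, in $\eta$, reduces the previous evaluations to admissible ones. This proves Theorem~\ref{thDich}(b).

Theorem~\ref{thStrong}(a) follows from the hardness of exact evaluation by the search argument in Appendix C.

For Theorem~\ref{thStrong}(b), let all $m^2$ entries of $A$ be variables. Every step leading from the values of $P$ to $\per A$ is linear, with coefficients independent of $A$. The entries of $A$ enter only through the polarizations \eqref{twow}, which are affine in them. So $\per A$ is a linear combination of polynomially many values of $P$ at arguments affine in $A$. Small circuits for $P$ would thus give small circuits for the permanent.

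For Theorem~\ref{thStrong}(c), use \eqref{table} in $D=8$ and the last variant of Section~\ref{other} in $D\geq10$. Let $A$ have entries in $\{-1,0,1\}$. Each of the polynomially many correlators then contains exactly $k$ non--pure spinors and has input length polynomial in $k$. An algorithm with running time $2^{o(k)}$ times a polynomial would compute $\per A$ in time $2^{o(k)}$. By \cite{DHMTW} this contradicts \#ETH. \hfill$\square$

\section{Concluding remarks}

The cost of a tree--level RNS correlator is governed by the number of its non--pure spinors. If there are none, the correlator is the Pfaffian \eqref{Pf}. Four and six dimensions are special because all Weyl spinors are pure there. In eight dimensions triality removes the impurity of one species, and in ten dimensions there is no such escape. The loss of generality with growing $D$ observed in \cite{HS} thus reflects a property of the correlators themselves.

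Theorem~\ref{thStrong}(b) restricts the form of any future closed formula in $D=10$. Suppose $P$ were a sum of polynomially many determinants or Pfaffians of polynomial size, with entries given by small circuits. Then Valiant's classes VP and VNP \cite{Val2} would coincide. A proof that they differ has recently been announced \cite{VP}. We have not checked it, and none of our theorems depends on it. If it is correct, such formulae are excluded unconditionally.

The Dirac equation does not remove the hard configurations in $D=10$. Each spinor constructed in Section~\ref{other} has a definite fifth weight component and is annihilated by $\theta^5$ or by $\partial_5$. It therefore solves the massless Dirac equation for a momentum along one of two null directions.

Our lower bounds concern the worst case, at given insertion points on the sphere and for a growing number of fields. They make no statement about amplitudes after integration over the positions, or about approximations with additive error. It would be interesting to know whether the hardness survives the integration, and whether the base $2$ in Theorem~\ref{thStrong}(c) can be lowered.

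\appendix

\section{Prescribed values from a continued fraction}

Let rational numbers $g_0,\dots,g_{E-1}$ be given. We construct rational numbers $c_1,\dots,c_{2E}$ and $C\neq0$ such that the upper left entry of
\begin{equation}\label{prod}
\prod_{s=1}^E\begin{pmatrix}1&c_{2s-1}h\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c_{2s}h&1\end{pmatrix}
=\prod_{s=1}^{2E}\begin{pmatrix}c_sh&1\\1&0\end{pmatrix}
\end{equation}
equals $Cg_q$ at $h=q+\half$, for $0\leq q<E$. The method is the continued fraction expansion of Stieltjes \cite{Sti}.

Let $\varphi(h)$ be the even polynomial of degree at most $2E-2$ with $\varphi(q+\half)=g_q$, and put
\[
\Delta(h)=\prod_{q=0}^{E-1}\big(h^2-(q+\half)^2\big)\ .
\]
The values of $\Delta$ at $h=0,1,\dots,E$ are non--zero and alternate in sign. Choose a rational $\varrho>0$ with $\varrho\,|\varphi|<|\Delta|$ at these points. Then $p_0=\Delta+\varrho\,\varphi$ is even of degree $2E$ and has $E$ distinct positive roots. Hence all its $2E$ roots are real and simple.

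Run Euclid's algorithm on $p_0$ and $p_1=p_0'$. Up to signs, the remainders $p_s$ form the Sturm chain of $p_0$. By Sturm's theorem the chain needs $2E+1$ members to account for $2E$ real roots. So the degree drops by exactly one at each step, and $p_{2E}$ is a non--zero constant. The $p_s$ are alternately even and odd, so every quotient is odd and linear:
\[
p_{s-1}=c_s\,h\,p_s+p_{s+1}\ ,\qquad s=1,\dots,2E\ ,\qquad p_{2E+1}=0\ .
\]
Thus \eqref{prod} maps the column $(p_{2E},0)$ to $(p_0,p_1)$, and its upper left entry is $p_0/p_{2E}$. At $h=q+\half$ this equals $Cg_q$ with $C=\varrho/p_{2E}$.

The number $\varrho$ can be chosen with polynomially many digits, and Euclid's algorithm over $\mathbb{Q}$ runs in polynomial time \cite[Ch.~6]{GG}.

\section{Degenerating an impure polarization}

Let $u$ be a fixed rational impure polarization. Let $\lambda,\lambda'$ be weights of its species with $(\lambda-\lambda')^2=4$, and let $w$ be rational, possibly zero. We construct a polynomial curve in $\eta$ which equals $V_\lambda+wV_{\lambda'}$ at $\eta=0$. For all but at most two values of $\eta$ it is a multiple of a Lorentz transform of $u$. A related reduction for fermionic quantum circuits is given in \cite{HJKSY}.

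For vectors we have $\lambda'=-\lambda$. All non--null vectors are related by complex Lorentz transformations and rescalings, so $V_\lambda+(w+\eta)V_{-\lambda}$ is such a curve.

For spinors, conjugation by the reflections $\theta^a+\partial_a$ reduces the claim to the case where $u$ is even and the two weights correspond to $1$ and $\theta^I$, with $|I|=4$. The following operations are Lorentz transformations up to scale.
\begin{enumerate}
\item By an even number of reflections and a rescaling, make the constant term of $u$ equal to $1$.
\item Multiply by $e^{-u_2}$, where $u_2$ is the quadratic part. Now $u$ is $1$ plus terms of degree at least four. These do not all vanish, since $u$ is not pure.
\item Suppose the lowest of these terms has degree $2p>4$. Apply $1+\partial_a\partial_b$, with $a$ and $b$ taken from one of its monomials. This creates a non--zero term of degree $2p-2$ and none of lower degree. Repeat until there is a quartic term.
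\item Permute the $\theta^a$ so that $u_I\neq0$.
\item Multiply $\theta^a$ by $\eta$ for all $a\notin I$, and multiply one $\theta^b$ with $b\in I$ by $\eta+w/u_I$.
\end{enumerate}
The last substitution is invertible unless $\eta=0$ or $\eta=-w/u_I$. At $\eta=0$ only monomials in the variables of $I$ survive. Since there is no quadratic term, the result is $1+w\,\theta^I$.

\section{From estimates to exact values}

We adapt the search argument used for the permanent in \cite{AA}. Suppose we can find $|P|$ within a factor of two. In particular we can decide whether $P=0$, so assume $P\neq0$.

Since $P$ is linear in the first polarization $u$, replacing $u$ by a suitable weight vector $e$ gives a non--zero value $P'$. We find $e$ by trying all weights. Replacing $u$ by $u-se$ gives the value $P'(s_*-s)$, where $s_*=P/P'$. By \eqref{bos}, the numerator and denominator of $s_*$ have polynomially many digits, with a bound known in advance.

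Suppose $s_*$ is known to lie in an interval of length $d$. Evaluate the estimate at $33$ equally spaced points of this interval, including its ends. One of them is within $d/64$ of $s_*$, so the point with the smallest estimate is within $d/16$ of $s_*$. This shrinks the interval by a factor of eight. After polynomially many steps, the continued fraction expansion determines $s_*$ exactly. If the sign of $P$ is available instead, ordinary bisection does the same.

We have reduced $P$ to $P'$, in which the first polarization is a weight vector. Repeating this for the other fields leaves a single component, which is given by \eqref{bos}. Hence either kind of estimate yields $P$ exactly in polynomial time.

\begin{thebibliography}{99}

\bibitem{FMS} D.~Friedan, E.~Martinec and S.~Shenker, ``Conformal invariance, supersymmetry and string theory,'' Nucl.\ Phys.\ B {\bf 271} (1986) 93.

\bibitem{KLLSW} V.A.~Kosteleck\'y, O.~Lechtenfeld, W.~Lerche, S.~Samuel and S.~Watamura, ``Conformal techniques, bosonization and tree level string amplitudes,'' Nucl.\ Phys.\ B {\bf 288} (1987) 173.

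\bibitem{HSS} D.~H\"artl, O.~Schlotterer and S.~Stieberger, ``Higher point spin field correlators in $D=4$ superstring theory,'' arXiv:0911.5168.

\bibitem{S} O.~Schlotterer, ``Higher loop spin field correlators in $D=4$ superstring theory,'' arXiv:1001.3158.

\bibitem{HS} D.~H\"artl and O.~Schlotterer, ``Higher loop spin field correlators in various dimensions,'' arXiv:1011.1249.

\bibitem{LS} S.~Lee and O.~Schlotterer, ``Fermionic one-loop amplitudes of the RNS superstring,'' arXiv:1710.07353.

\bibitem{Don} R.~Donagi, ``Ramond correlators and the spinor-valued superstring measure,'' arXiv:2612.35607.

\bibitem{Val} L.G.~Valiant, ``The complexity of computing the permanent,'' Theor.\ Comput.\ Sci.\ {\bf 8} (1979) 189.

\bibitem{Zhang} Y.~Zhang, ``Color sums, helicity, and the complexity of gluon and graviton tree amplitudes,'' arXiv:2612.05160.

\bibitem{JM} M.~Jimbo and T.~Miwa, ``Solitons and infinite dimensional Lie algebras,'' Publ.\ RIMS {\bf 19} (1983) 943.

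\bibitem{Gai} D.~Gaiotto, ``Vertex algebra constructions for (analytic) geometric Langlands in genus zero,'' arXiv:2110.02255.

\bibitem{Gur} L.~Gurvits, ``On the complexity of mixed discriminants and related problems,'' in: Mathematical Foundations of Computer Science 2005, Springer.

\bibitem{Iva} D.A.~Ivanov, ``Computational complexity of exterior products and multi-particle amplitudes of non-interacting fermions in entangled states,'' arXiv:1603.02724.

\bibitem{Che} C.~Chevalley, {\it The Algebraic Theory of Spinors}, Columbia University Press (1954), Ch.~III.

\bibitem{DHMTW} H.~Dell, T.~Husfeldt, D.~Marx, N.~Taslaman and M.~Wahl\'en, ``Exponential time complexity of the permanent and the Tutte polynomial,'' ACM Trans.\ Algorithms {\bf 10} (2014) 21, arXiv:1206.1775.

\bibitem{GOS} P.~Goddard, D.~Olive and A.~Schwimmer, ``The heterotic string and a fermionic construction of the $E_8$ Kac--Moody algebra,'' Phys.\ Lett.\ B {\bf 157} (1985) 393.

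\bibitem{Val2} L.G.~Valiant, ``Completeness classes in algebra,'' Proc.\ 11th ACM Symposium on Theory of Computing (1979) 249.

\bibitem{VP} Claude (Anthropic), ``VP $\neq$ VNP over every field,'' Hexagon 2611.00954 (2026), as cited in \cite{Zhang}.

\bibitem{Sti} T.J.~Stieltjes, ``Recherches sur les fractions continues,'' Ann.\ Fac.\ Sci.\ Toulouse {\bf 8} (1894) J1.

\bibitem{GG} J.~von zur Gathen and J.~Gerhard, {\it Modern Computer Algebra}, 3rd ed., Cambridge University Press (2013).

\bibitem{HJKSY} M.~Hebenstreit, R.~Jozsa, B.~Kraus, S.~Strelchuk and M.~Yoganathan, ``All pure fermionic non-Gaussian states are magic states for matchgate computations,'' Phys.\ Rev.\ Lett.\ {\bf 123} (2019) 080503.

\bibitem{AA} S.~Aaronson and A.~Arkhipov, ``The computational complexity of linear optics,'' arXiv:1011.3245.

\end{thebibliography}
\end{document}
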